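\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\newtheorem{prob}{Problem}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\title{Separable elements and splittings of Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{splitting} of a subset $Z$ of a Weyl group is a pair of subsets $X,Y$ such that multiplication is a length-additive bijection $X\times Y\to Z$. Gaetz and Gao showed that the splittings of the whole symmetric group correspond to separable permutations. We classify the splittings of \emph{every} lower Bruhat interval $[e,w]$ in the Weyl groups of types $A$, $B$, $C$, $D$ and $G_2$, with no hypothesis on $w$, $X$ or $Y$. Each arises from a separable element of a parabolic subgroup by one left and one right Billey--Postnikov decomposition. Consequently $[e,w]$ splits nontrivially if and only if the Schubert variety of $w$ or of $w^{-1}$ is a fibre bundle, with base and fibre of positive dimension, under a parabolic projection. The classification fails in type $F_4$, and we leave type $E$ open.
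\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Weyl group. A pair $(X,Y)$ of subsets of $W$ is a \emph{splitting} of $Z\subseteq W$ if multiplication is a bijection $X\times Y\to Z$ and $\ell(xy)=\ell(x)+\ell(y)$ for all $x\in X$ and $y\in Y$. Parabolic decomposition gives the splittings $(W^J,W_J)$ of $W$, and Bj\"orner and Wachs \cite{BW} asked which of their generalized quotients split the symmetric group in the same way.

Wei \cite{Wei} found such splittings using separable permutations. Gaetz and Gao \cite{GG1,GG2} attached a splitting to every \emph{separable element} of a finite Weyl group, and proved that $S_n$ has no others. For splittings whose factors are weak order intervals, this converse was extended to type $B$ by Liu and Yu \cite{LY}, and recently to all finite Weyl groups by Gaetz and Gao \cite{GG3}.

All of these results concern $Z=W$, the Bruhat interval below the longest element $w_0$. Here we allow $Z$ to be the Bruhat interval $[e,w]$ below any element. Such an interval splits whenever $w$ has a \emph{Billey--Postnikov decomposition} \cite{BP}, and Richmond and Slofstra \cite{RS} showed that these decompositions describe fibre bundle structures on Schubert varieties. We prove that, in classical types, separable elements and Billey--Postnikov decompositions account for all splittings. To our knowledge this is new already for $S_n$, where the case $w=w_0$ is the classification in \cite{GG2}.

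From \cite{GG2} we take the idea of restricting a splitting to parabolic subgroups and studying a minimal counterexample. The proof there then uses the cyclotomic factorization of the Poincar\'e polynomial of $W$ and multiplication by $w_0$. Neither is available for a general interval. We argue instead inside a single parabolic coset, where we find an element that cannot be factored uniquely.

Section \ref{sec:background} collects standard facts about Weyl groups, and Section \ref{sec:separable} recalls the two known sources of splittings.

Section \ref{sec:splittings} states the classification, Theorem \ref{thm:main}, and derives it from two results. Theorem \ref{thm:standard}, valid in every type, determines a splitting under a condition on supports. Theorem \ref{thm:support} shows that this condition always holds outside types $E$ and $F_4$. These two theorems are proved in Sections \ref{sec:proof-standard} and \ref{sec:proof-support}.

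\section{Background and definitions}\label{sec:background}

We refer to \cite{BB} for this material. Let $S$ be the set of simple reflections of $W$, identified with the vertices of the Dynkin diagram, and let $\alpha_s$ for $s\in S$ be the simple roots. The \emph{support} $\Supp$ of an element, or of a set of elements, consists of the simple reflections in their reduced words. The support of a root consists of those $s$ for which $\alpha_s$ has nonzero coefficient. An element or root \emph{involves} the vertices of its support.

An element $x$ \emph{inverts} a positive root $\beta$ if $x\beta<0$. A product $xy$ is \emph{reduced} if $\ell(xy)=\ell(x)+\ell(y)$, or equivalently if no root is inverted by both $x$ and $y^{-1}$. In that case $x$ is a \emph{prefix} and $y$ a \emph{suffix} of $xy$. The prefixes of $u$ form the weak order interval $[e,u]_R$, and its suffixes form $[e,u]_L$. Undecorated inequalities and intervals refer to Bruhat order.

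For $J\subseteq S$, let $W_J$ be the parabolic subgroup and $w_0(J)$ its longest element. Let $W^J$ and ${}^JW$ consist of the elements with no right, respectively left, descent in $J$. Each $u$ has a unique reduced factorization $u=u^Ju_J$ with $u^J\in W^J$ and $u_J\in W_J$, and $u_J$ inverts exactly those roots supported in $J$ which $u$ inverts. Similarly ${}^Ju$ is the element of ${}^JW$ in $W_Ju$. We put $[e,u]^J=[e,u]\cap W^J$ and ${}^J[e,u]=[e,u]\cap{}^JW$.

Every statement below has a \emph{mirror image}, obtained by taking inverses.

\begin{prop}\label{prop:bruhat}
Bruhat order has the following properties.
\begin{enumerate}
\item If $xy$ is reduced, then $[e,xy]=[e,x]\,[e,y]$.
\item If $xy$ and $x'y$ are reduced and $xy\le x'y$, then $x\le x'$.
\item The map $u\mapsto u^J$ preserves order, and $u\le v$ if and only if $u^{S\setminus\{t\}}\le v$ for all right descents $t$ of $u$. In particular, if $u$ has at least two right descents and $ut\le v$ for each right descent $t$, then $u\le v$.
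\item If $u,u'\le v$ have disjoint supports with no edge between them, then $uu'\le v$.
\item The set $[e,w]\cap W_J$ has a unique maximal element.
\end{enumerate}
\end{prop}

Parts (1) and (4) follow from the subword property and (2) from the lifting property. Part (3) is Deodhar's criterion \cite[Section 2.6]{BB}, and (5) is due to van den Hombergh \cite{vdH}; see \cite[Lemma 4.1]{RS}. We use (1) without comment.

For $z\in{}^JW$, let
\[
J_z=\{t\in J \mid z^{-1}\alpha_t \text{ is a simple root}\}.
\]

\begin{prop}\label{prop:deodhar}
Let $z\in{}^JW$ and $t\in S$. Then either $zt\in{}^JW$, or $zt=t'z$ with $t'\in J_z$. Hence, if $zy$ is reduced and lies in $W_Jz$, then $zy=y'z$ with $y'\in W_{J_z}$.
\end{prop}

The first statement is Deodhar's lemma \cite[Lemma 2.1.2]{GP}. The second follows by applying it along a reduced word for $y$, since the coset can only move up at each step.

For vertices $a,b$ of a connected Dynkin diagram, $\pa ab$ is the set of vertices on the path between them, and $\pi(a,b)$ is their product in order from $a$ to $b$. This element has only one reduced word.

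\begin{prop}\label{prop:path}
If $a$ is the only left descent of $\sigma$, then $\pi(a,b)\le\sigma$ for all $b\in\Supp\sigma$.
\end{prop}
\begin{proof}
In a reduced word for $\sigma$, the first occurrence of any letter other than $a$ comes after the first occurrence of some neighbor. Following such neighbors back from $b$ traces the path to $a$.
\end{proof}

\section{Separable elements and Billey--Postnikov decompositions}\label{sec:separable}

\begin{defin}[\cite{GG1}]
In rank at most one, every element is \emph{separable}. In a reducible group, an element is separable if all of its components are. In an irreducible group, $u$ is separable if, for some $s\in S$, the element $u_{S\setminus\{s\}}$ is separable and $u$ inverts either all or none of the positive roots involving $s$.
\end{defin}

In $S_n$ these are the permutations avoiding $2413$ and $3142$.

\begin{thm}[Gaetz and Gao \cite{GG1,GG2}]\label{thm:GG}
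If $u$ is separable, then so are $u^{-1}$ and $uw_0$, and $([e,w_0u^{-1}]_L,[e,u]_R)$ is a splitting of $W$. A separable element of $W_J$ is separable in $W$.
\end{thm}

We call these the \emph{separable splittings} of $W$. By Theorem \ref{thm:GG}, the map $(X,Y)\mapsto(Y^{-1},X^{-1})$ preserves them.

The factorization $w=w^Jw_J$ is a \emph{Billey--Postnikov decomposition} if $([e,w^J]^J,[e,w_J])$ is a splitting of $[e,w]$. Write $\mathcal X(w)\subseteq G/B$ for the Schubert variety of $w$.

\begin{thm}[Richmond and Slofstra \cite{RS}]\label{thm:RS}
The factorization $w=w^Jw_J$ is a Billey--Postnikov decomposition if and only if the projection of $\mathcal X(w)$ onto its image in $G/P_J$ is a Zariski-locally trivial bundle with fibre $\mathcal X(w_J)$.
\end{thm}

\section{Splittings of Bruhat intervals}\label{sec:splittings}

The two constructions of Section \ref{sec:separable} can be combined.

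\begin{prop}\label{prop:construction}
Let $K\subseteq S$, and let $v\in W^K$ and $z\in{}^KW$ satisfy $\Supp v\cap\Supp z\subseteq K$. Let $u\in W_K$ be separable. Then
\begin{equation}\label{eq:standard}
X=[e,v]^K\cdot[e,w_0(K)u^{-1}]_L,\qquad Y=[e,u]_R\cdot{}^K[e,z]
\end{equation}
is a splitting of $[e,w]$, where $w=v\,w_0(K)\,z$.
\end{prop}
\begin{proof}
Elements of ${}^K[e,z]$ have no left descent in $K\cup\Supp v$. So multiplication is injective and length-additive on $[e,v]^K\times W_K\times{}^K[e,z]$. Its image is $[e,v]\,W_K\,[e,z]=[e,w]$. Now split $W_K$ by Theorem \ref{thm:GG}.
\end{proof}

We call the splittings (\ref{eq:standard}) \emph{standard}.

\begin{example}
In $S_5$, take $K=\{s_2,s_3\}$, $v=s_3s_2s_1$, $z=s_4s_3s_2$ and $u=s_2s_3$. The $96$ elements of $[e,w]$ are split by
\begin{align*}
X&=\{e,s_1,s_2s_1,s_3s_2s_1\}\cdot\{e,s_3\},\\
Y&=\{e,s_2,s_2s_3\}\cdot\{e,s_4,s_4s_3,s_4s_3s_2\}.
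\end{align*}
\end{example}

Our main result is the converse of Proposition \ref{prop:construction}.

\begin{thm}\label{thm:main}
Let $W$ be a finite Weyl group with no factor of type $E$ or $F_4$, and let $w\in W$. Then every splitting of $[e,w]$ is standard.
\end{thm}

For $J\subseteq S$, write $X_J=X\cap W_J$ and $Y_J=Y\cap W_J$.

\begin{defin}
Given a splitting $(X,Y)$ of $[e,w]$, a subset $J\subseteq S$ is an \emph{$X$-set} if $\Supp X_J=J$, and a \emph{$Y$-set} if $\Supp Y_J=J$. A nonempty set which is both is \emph{shared}.
\end{defin}

Theorem \ref{thm:main} is the conjunction of the next two theorems.

\begin{thm}\label{thm:standard}
In any finite Weyl group, a splitting of $[e,w]$ with no shared set is standard, with $K=\Supp X\cap\Supp Y$.
\end{thm}

\begin{thm}\label{thm:support}
If $W$ has no factor of type $E$ or $F_4$, then no splitting of an interval $[e,w]$ has a shared set.
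\end{thm}

\begin{cor}\label{cor:ideals}
For $W$ as in Theorem \ref{thm:main} and any splitting $(X,Y)$ of $[e,w]$, the set $X$ is closed under taking suffixes and $Y$ under taking prefixes.
\end{cor}
\begin{proof}
Let $y\in[e,u]_R$ and $b\in{}^K[e,z]$. A prefix of $yb$ has the form $y'b'$, where $y'$ is a prefix of $y$ and $b'\in{}^K[e,b]$. The statement about $X$ is the mirror image.
\end{proof}

\subsection{Splittings and fibre bundles}

By Theorem \ref{thm:RS}, the following corollary says that $[e,w]$ splits nontrivially exactly when $\mathcal X(w)$ or $\mathcal X(w^{-1})$ is a fibre bundle under a parabolic projection, with base and fibre of positive dimension.

\begin{cor}
Let $W$ be as in Theorem \ref{thm:main}. Then $[e,w]$ has a splitting with $X,Y\ne\{e\}$ if and only if $w$ or $w^{-1}$ has a Billey--Postnikov decomposition with neither factor equal to $e$.
\end{cor}
\begin{proof}
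Such a decomposition gives such a splitting by definition. Conversely, $\Supp w$ is not shared, so after taking inverses we may assume that $J=\Supp Y$ is a proper subset of $\Supp w$. Write the splitting as in Theorem \ref{thm:standard}. Then $J=K\cup\Supp z$, so $w^J=v$ and $w_J=w_0(K)z$. Neither is $e$, and this is a Billey--Postnikov decomposition by Proposition \ref{prop:construction} with $u=w_0(K)$.
\end{proof}

\subsection{Splittings in other groups}

Some restriction on $W$ is necessary. Gaetz and Gao \cite{GG2} report a splitting of the Weyl group of type $F_4$ whose second factor is not a weak order interval. The second factor of a splitting of $W$ consists of prefixes of its longest member, so this splitting violates Corollary \ref{cor:ideals} and is not standard.

Corollary \ref{cor:ideals} also fails in the dihedral group $I_2(m)$ for every $m\ge8$. With generators $s,t$, the interval $[e,(st)^4]$ is split by
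\[
X=\{e,s\}\cdot\{e,ts\},\qquad Y=\{e,(ts)^2\}\cdot\{e,t\}.
\]

Three irreducible Weyl groups remain, and we have not been able to settle them.

\begin{prob}
Does Theorem \ref{thm:support}, and with it Theorem \ref{thm:main}, hold in types $E_6$, $E_7$ and $E_8$?
\end{prob}

\section{Proof of Theorem \ref{thm:standard}}\label{sec:proof-standard}

Fix a splitting $(X,Y)$ of $[e,w]$. If $g=xy$ with $x\in X$ and $y\in Y$, we call $x$ the \emph{$X$-factor} and $y$ the \emph{$Y$-factor} of $g$. Clearly $X,Y\subseteq[e,w]$ and $X\cap Y=\{e\}$. By induction on length, each of $X,Y$ is determined by the other together with $w$. Mirror images of statements are obtained from the splitting $(Y^{-1},X^{-1})$ of $[e,w^{-1}]$.

For $J\subseteq S$, let $m(J)$ be the maximum of $[e,w]\cap W_J$. Both factors of an element of $W_J$ lie in $W_J$, so $(X_J,Y_J)$ is a splitting of $[e,m(J)]$. Let $m(J)=x(J)y(J)$ be the factorization of its top element. By Proposition \ref{prop:bruhat}(2), $x(J)$ and $y(J)$ are the Bruhat maxima of $X_J$ and $Y_J$. We write
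\[
x_0=x(S),\quad y_0=y(S),\quad P(J)=\Supp X_J,\quad Q(J)=\Supp Y_J.
\]
A union of $X$-sets is an $X$-set, and $P(J)$ is the largest $X$-set inside $J$.

\begin{lem}\label{lem:supports}
The following are $X$-sets: the support of a suffix of an element of $X$, the support of a root inverted by an element of $X$, and a connected component of an $X$-set.
\end{lem}
\begin{proof}
Let $\sigma$ be a suffix of an element of $X$, and let $L=\Supp\sigma$. The product $\sigma y(L)$ is reduced and lies in $[e,w]\cap W_L$. Hence $\sigma\le x(L)$ by Proposition \ref{prop:bruhat}(2), and $L$ is an $X$-set. If $x\in X$ inverts a root with support $L$, then its suffix $x_L$ has support $L$. If $J$ is an $X$-set, then $x(J)$ is a product of commuting suffixes supported on the components of $J$.
\end{proof}

\begin{lem}\label{lem:structure}
Let $J$ be an $X$-set containing no shared set, and let $K=Q(J)$.
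\begin{enumerate}
\item With $v=m(J)^K$, we have $X_J=[e,v]^KX_K$, $x(J)=v\,x(K)$ and $m(J)=v\,w_0(K)$.
\item If $p\in J$ and $x\in X_J$, and $\{p\}\cup\Supp x$ is a $Y$-set, then $px\le x(J)$.
\item Let $z\in{}^J[e,w]$, and suppose that every element of $[e,w]\cap W_Jz$ has its $X$-factor in $W_J$. Then $Y\cap W_Jz=Y_Jz$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove these statements and their mirror images, for all splittings, by induction on $|J|$. The case $J=\emptyset$ is trivial. Otherwise $K\subsetneq J$, because $J$ is not shared.

(1) Apply the mirror image of (3) to the splitting $(X_J,Y_J)$ and the $Y$-set $K$. It gives $X_J=[e,v]^KX_K$, so $x(J)=v\,x(K)$ and $m(J)=v\,m(K)$. Thus each $t\in K$ lies in $\Supp v$ or in $P(K)$. In the first case $t\,m(K)\le w$, so $t$ is a left descent of $m(K)$. In the second case the same holds by the mirror image of (1) for $K$. Hence $m(K)=w_0(K)$.

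(2) Let $M\subseteq J$ be a minimal $X$-set containing $\{p\}\cup\Supp x$, and let $L=Q(M)$. Then $\{p\}\cup\Supp x\subseteq L\subsetneq M$. The $X$-set $P(L)$ contains $\Supp x$, so by minimality it does not contain $p$. By (1) we have a reduced product $x(M)=v'x(L)$, and $p$ must lie in $\Supp v'$. Since $x\le x(L)$, we get $px\le x(M)\le x(J)$.

(3) Put $Z=\{u\in W_J\mid uz\le w\}$ and $Y'=\{u\in W_J\mid uz\in Y\}$. Then $Z$ is a Bruhat order ideal in $[e,m(J)]$, and $(X_J,Y')$ is a splitting of $Z$. Suppose that $Y'\neq Y_J$, and let $y$ be a shortest element lying in just one of these sets.

If $y\in Z$, factor it in the splitting whose second set does not contain it. The second factor is shorter than $y$, so it lies in both sets. This gives $y$ two factorizations in the other splitting, which is impossible. So $y\in Y_J\setminus Z$.

Choose a left descent $p$ of $y$, and write $py=xy_1$ with $x\in X_J$ and $y_1\in Y_J$. Then $y_1\in Y'$ by minimality. Since $px$ is a prefix of $y$, its support is a $Y$-set, and $px\le x(J)$ by (2). Therefore $y\le x(J)y_1\in Z$, a contradiction.
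\end{proof}

\begin{lem}\label{lem:separable}
A splitting of $W$ with no shared set is separable.
\end{lem}
\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. After taking inverses we may assume that $J=\Supp Y\ne S$. Then $(X_J,Y)$ is a splitting of $W_J$, so $Y=[e,u]_R$ with $u$ separable. Since $Y$ determines $X$, Theorem \ref{thm:GG} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
Let $P=\Supp X$ and $z={}^Pw$. All $X$-factors lie in $W_P$, so Lemma \ref{lem:structure}(3) gives $Y=Y_P\cdot{}^P[e,z]$ and $w=m(P)z$. Hence
\[
K=P\cap\Supp Y=Q(P)\cup(P\cap\Supp z).
\]
In particular $Y_P=Y_K$ and ${}^P[e,z]={}^K[e,z]$.

Every $t\in K$ is a right descent of $m(P)$. For $t\in Q(P)$ this is Lemma \ref{lem:structure}(1), and for $t\in P\cap\Supp z$ it holds because $m(P)t\le w$. So $m(P)=v\,w_0(K)$ with $v\in W^K$, and $\Supp v\cap\Supp z\subseteq K$.

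By Lemma \ref{lem:separable}, $(X_K,Y_K)$ is a separable splitting of $W_K$. Both $(X,Y_K)$ and $([e,v]^KX_K,Y_K)$ are splittings of $[e,m(P)]$, so $X=[e,v]^KX_K$.
\end{proof}

We record one more consequence for later use.

\begin{lem}\label{lem:prefix}
Let $J$ be an $X$-set containing no shared set. If $b\in W_J$ is a prefix of an element of $Y$, then $b\in Y_J$.
\end{lem}
\begin{proof}
The support of $b$ is a $Y$-set, so $b\in W_K$ for $K=Q(J)$. By Lemmas \ref{lem:structure}(1) and \ref{lem:separable}, we have $Y_K=[e,u]_R$ and $x(K)=w_0(K)u^{-1}$ for some $u$. Since $x(K)b$ is reduced, $b$ is a prefix of $u$.
\end{proof}

\section{Proof of Theorem \ref{thm:support}}\label{sec:proof-support}

Suppose that some splitting has a shared set. Restricting to a minimal one, we assume throughout this section that \emph{$S$ is the only shared set}. Then $S$ is connected by Lemma \ref{lem:supports}, and $n=|S|\ge2$ because $X\cap Y=\{e\}$. A set of vertices is \emph{proper} if it is not $S$.

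First let $W$ have type $G_2$. Name the generators so that $s\in X$ and $t\in Y$. The nontrivial elements of $X$ end in $s$, and those of $Y$ begin with $t$. Thus $ts$ lies in $X$ or in $Y$, and by symmetry we may assume $ts\in X$. Then $y_0$ is neither $ts$ nor $ts\cdot t$, so $\ell(y_0)\ge4$. The only possible factorization of $sts\le w$ is $sts\cdot e$, so $\ell(x_0)\ge3$. This contradicts $\ell(w)\le6$.

We may therefore assume that $W$ has type $A_n$, $B_n$ or $D_n$, with $n\geq 4$ in the last case. Number the vertices so that $\alpha_i=e_i-e_{i+1}$ for $i<n$, and $\alpha_n$ is $e_n-e_{n+1}$, $e_n$ or $e_{n-1}+e_n$ respectively. Put $c_{i,j}=s_is_{i+1}\cdots s_j$, which is $e$ when $j<i$.

\subsection{Paths, pivots and cosets}

\begin{lem}\label{lem:paths}
We have $\pi(a,b)\le w$ for all $a,b\in S$.
\end{lem}
\begin{proof}
Take a shortest counterexample $\pi(a,b)=agb$, and let $g=xy$ be the factorization of $g$. We show that $ax\le x_0$. The mirror image is $yb\le y_0$, and together these give a contradiction.

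Let $ag=x'y'$ be the factorization of $ag$. If $x'\ne e$, then $ax$ is a prefix of $x'$. Otherwise some nontrivial suffix of $x$ would be a prefix of $y'$, and its support would be a shared set missing $b$.

If $x'=e$, then $ax$ is a prefix of $y'$, so its support is a $Y$-set. The suffix $\sigma={}^{S\setminus\{a\}}x_0$ of $x_0$ has $a$ as its only left descent, so it does not involve $b$, by Proposition \ref{prop:path}. Hence $\Supp\sigma\cup\Supp x$ is a proper $X$-set, and Lemma \ref{lem:structure}(2) gives $ax\le x_0$.
\end{proof}

The \emph{pivots} of a proper connected $X$-set $L\neq\emptyset$ are the vertices in $L\setminus Q(L)$. There is at least one, since $L$ is not shared. Pivots of $Y$-sets are defined symmetrically.

\begin{lem}\label{lem:pivots}
Every proper connected set $L$ is an $X$-set or a $Y$-set. If $L$ is an $X$-set with pivot $q$, then $\pi(b,q)\in X$ for all $b\in L$, so every connected subset of $L$ containing $q$ is an $X$-set.
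\end{lem}
\begin{proof}
If $L$ is not a $Y$-set, take any $q\in L\setminus Q(L)$. For $b\in L$, we have $\pi(b,q)\le w$ by Lemma \ref{lem:paths}. Its $Y$-factor does not involve $q$, so it is trivial.
\end{proof}

For $J=S\setminus\{r\}$, call $z\in{}^JW\setminus\{e\}$ \emph{critical} if it is Bruhat-minimal subject to $X\cap W_Jz\ne\emptyset$. Critical elements exist because $x_0\notin W_J$.

\begin{lem}\label{lem:coset}
Let $z$ be critical, and let $g\in W_J$ satisfy $gz\le w$. If the $X$-factor of $gz$ is not in $W_J$, then it equals $x'z$, for some reduced product $g=x'y'$ with $y'\in W_{J_z}$.
\end{lem}
\begin{proof}
The $X$-factor $x$ satisfies $e\ne{}^Jx\le z$, so ${}^Jx=z$. Now apply Proposition \ref{prop:deodhar} to the $Y$-factor.
\end{proof}

\subsection{Finding a distinguished vertex}

The proof of the next lemma begins by comparing the pivots obtained on deleting different leaves. A comparison of this kind is also made in \cite[Section 5.2]{GG3}.

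\begin{lem}\label{lem:vertex}
Some vertex lies in no proper $X$-set, or some vertex lies in no proper $Y$-set.
\end{lem}
\begin{proof}
Suppose not. We will use the following observation and its mirror image.
\begin{itemize}
\item[($\dagger$)] Let $l$ be a leaf, and let $S\setminus\{l\}$ be an $X$-set with pivot $q$. Then $l$ is the only pivot of any proper connected $Y$-set containing $q$. In particular $l\in Y$, and $\pa lq$ is a proper $Y$-set.
\end{itemize}
Indeed, if $p$ is such a pivot, then $\pa pq$ is a $Y$-set containing $q$. It is therefore not inside $S\setminus\{l\}$, which forces $p=l$.

\emph{Step 1: the position of the pivots.} By Lemma \ref{lem:pivots}, deleting a leaf leaves an $X$-set or a $Y$-set. We claim that two leaves $l,l'$ leave sets of the same kind. This is clear in type $D$, where there are three leaves. In types $A$ and $B$, suppose that $S\setminus\{l\}$ is an $X$-set with pivot $q$, and $S\setminus\{l'\}$ is a $Y$-set with pivot $p$. By ($\dagger$) we have $q\ne l'$ and $p\ne l$. So $S\setminus\{l,l'\}$ is shared by Lemma \ref{lem:pivots}, which is impossible.

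After taking inverses, we may assume that $S\setminus\{l\}$ and $S\setminus\{l'\}$ are $X$-sets. Let $q$ and $a$ be any pivots of these sets, respectively. Then $q,a\in X$ and $l,l'\in Y$. So $\pa lq$ is a $Y$-set inside $S\setminus\{l'\}$, whence $a\notin\pa lq$. Likewise $q\notin\pa{l'}a$. In type $D$ these conditions rule out $\{l,l'\}=\{n-1,n\}$. Up to a diagram automorphism we thus have $l=1$ and $l'=n$ in all types, and
\[
2\le q<a\le n-1,\qquad\text{with } q\le n-3\text{ in type }D.
\]

Now take $q$ as large and $a$ as small as possible. Then $\pa1{a-1}$ is a component of $Q(S\setminus\{n\})$ containing $q$, and $M=\{q+1,\dots,n\}$ is a component of $Q(S\setminus\{1\})$ containing $a$. By ($\dagger$), these are $Y$-sets with pivots $1$ and $n$ respectively. So $c_{1,j}\in Y$ for $j<a$, and Lemma \ref{lem:supports} gives:
\begin{itemize}
\item[($\ddagger$)] No element of $X$ has a suffix $c_{1,j}$ with $1\le j<a$, or a suffix in $W_M$ involving $n$.
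\end{itemize}

\emph{Step 2: two test elements.} Let $J=S\setminus\{1\}$ and $z=c_{1,a}$. Then $z\in X$ by Lemma \ref{lem:pivots}, and $z$ is critical by ($\ddagger$). We have $s_jz=zs_{j-1}$ for $2\le j\le a$. Put
\[
\eta=\pi(n,q+1),\qquad h=\eta\,c_{2,q},\qquad h'=c_{2,q}\,\eta .
\]
Both $h$ and $h'$ use each vertex of $\pa2n$ exactly once. The only right descent of $h$ is $q$, and that of $h'$ is $q+1$.

Suppose that $g\in\{h,h'\}$, that $gz\le w$, and that the $X$-factor of $gz$ is not in $W_J$. We claim that $g=h$ and that this $X$-factor is $\eta z$. Write $g=x'y'$ as in Lemma \ref{lem:coset}. The path $\pa2n$ has a vertex outside $\pa1a$ and adjacent to it. This vertex is not in $J_z$, so $x'\ne e$.

If $x'$ involves $2$, then it has a suffix $c_{2,i}$ with $2\le i\le q+1$. So $x'z$ has the suffix $c_{1,i-1}$, against ($\ddagger$). Hence $x'=\pi(n,k)$ for some $k\in M$. If $k\ne q+1$, then $x'$ commutes with $c_{1,q}$. So $x'z$ has the suffix $x'c_{q+1,a}\in W_M$, again against ($\ddagger$). Thus $x'=\eta$, which is not a prefix of $h'$. This proves the claim.

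\emph{Step 3: $\eta z\in X$.} Let $o=n-2$ if $W$ has type $D$ and $a=n-1$, and let $o=a$ otherwise. Then
\[
hz=(\eta\,c_{1,o})(c_{o+1,a}\,c_{1,q-1}),\qquad \eta\,c_{1,o}=c_{1,o-1}\,\pi(n,q).
\]
The left descents of $\eta c_{1,o}$ lie in $\{1,n\}$, and its minimal representatives in the corresponding cosets are $c_{1,o}\le z$ and $\pi(n,q)\in X$. Hence $\eta c_{1,o}\le x_0$ by the mirror image of Proposition \ref{prop:bruhat}(3). Also $c_{o+1,a}$ is $e$ or $s_{n-1}$, and $c_{o+1,a}c_{1,q-1}\le y_0$ by Proposition \ref{prop:bruhat}(4). Therefore $hz\le w$.

If the $X$-factor of $hz$ were in $W_J$, its $Y$-factor would be $bz$ for a suffix $b$ of $h$. The support of $b$ is a $Y$-set in $J$, so it omits $q$. Then $b=e$ and $z\in X\cap Y$, which is absurd. So $\eta z\in X$ by Step 2.

\emph{Step 4: $\eta z\in Y$.} By Step 3, the interval $[e,w]$ contains $\eta z\cdot c_{1,q}=\eta\,c_{2,q+1}z=h's_qz$. Hence $h'z\le w$. By Step 2, the $X$-factor $x$ of $h'z$ lies in $W_J$. As in Step 3, the $Y$-factor is $bz$ for a suffix $b$ of $h'$ which omits $q$. So $\eta=\eta'b$ and $x=c_{2,q}\eta'$ for a prefix $\eta'$ of $\eta$. By ($\ddagger$) we have $\eta'=e$. Thus $\eta z\in Y$, contradicting Step 3.
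\end{proof}

\subsection{The critical coset}

By Lemma \ref{lem:vertex} and symmetry, we may fix a vertex $r$ lying in no proper $X$-set. In type $D$ we may assume $r\ne n-1$. Call a positive root \emph{forbidden} if it involves $r$ and has proper support. By Lemma \ref{lem:supports}, no element of $X$ inverts a forbidden root.

Let $J=S\setminus\{r\}$ and $K=Q(J)$. The element $x_0$ has a suffix $s_rx$ with $x\in W_J$. This suffix has support $S$, so $J=\Supp x$ is an $X$-set.

Fix a critical $z$. It is a suffix of an element of $X$, so it has support $S$ and inverts no forbidden root. Let $\omega=e_1+\dots+e_r$, whose stabilizer is $W_J$, and let $\xi=z^{-1}\omega\ne\omega$. Since $z$ inverts every positive root $\beta$ with $(\xi,\beta)<0$, we have
\begin{equation}\label{eq:xi}
(\xi,\beta)\ge0\quad\text{for every forbidden root }\beta.
\end{equation}
Since $z$ is critical, Lemma \ref{lem:structure}(3) gives
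\begin{equation}\label{eq:free}
Y\cap W_Jz'=Y_Jz'\quad\text{for all }z'\in{}^JW\text{ with }z'<z.
\end{equation}

We first consider the cases in which $z$ is a path from one end of the diagram to the other.

Suppose that $W$ has type $B$ and $r=n$. The roots $e_2,\dots,e_n$ are forbidden, so $\xi=\omega-2e_1$ and $z=\pi(n,1)$. The suffixes of $z$ show that every connected set containing $1$ is an $X$-set. So $1$ lies in no proper $Y$-set. Taking inverses and starting again with $r=1$, we may exclude this case.

Suppose next that $W$ has type $A$ or $B$, that $r=1$, and that $z=c_{1,n}$. In the same way, $n$ lies in no proper $Y$-set. Cut a reduced word for $y_0$ after its first $s_n$ and pass to $W^{S\setminus\{n\}}$. This gives a prefix $c_{j,n}$ of $y_0$. Its support is a $Y$-set, so $j=1$. Thus
\begin{equation}\label{eq:cox}
\text{in this case $n\notin K$ and $z=c_{1,n}$ is a prefix of $y_0$.}
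\end{equation}
In type $A$ this is impossible, because $c_{1,n}c_{1,n}$ is not reduced. Moreover, in type $A$ with $r=1$, the only element of ${}^JW$ with full support is $c_{1,n}$. So by diagram symmetry $r$ is not a leaf in type $A$.

Three cases remain:
\begin{itemize}
\item[(i)] $r$ is not a leaf;
\item[(ii)] $W$ has type $D$ and $r=n$;
\item[(iii)] $W$ has type $B$ or $D$ and $r=1$.
\end{itemize}

\begin{lem}\label{lem:full}
In these cases $m(J)=w_0(J)$.
\end{lem}
\begin{proof}
Let $t\in J$. By Proposition \ref{prop:path} we have $\pi(r,t)\le z$. If the inequality is strict, then $m(J)\pi(r,t)\le w$ by (\ref{eq:free}). So $m(J)t\le w$, and $t$ is a right descent of $m(J)$.

Equality occurs only in type $B$ with $t=n$ and $z=c_{1,n}$. Then $y(J)$ changes no signs by (\ref{eq:cox}), so $x(J)$ and $m(J)$ change equally many. If $x(J)e_j>0$ for some $j\ge2$, then $x(J)c_{j,n}\in[e,w]\cap W_J$ changes more signs than $m(J)$. This is impossible, as the number of sign changes counts the letters $s_n$ in any reduced word. Hence $m(J)e_n<0$, and $n$ is a descent too.
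\end{proof}

Choose $uz\in X$ with $u\in W_J$. If $b\in Y_J$ is the $Y$-factor of $u$, then $bz\notin Y$, since $uz$ has only one factorization. We may therefore fix a \emph{shortest} $b\in Y_J$ such that $bz\le w$ and $bz\notin Y$.

\begin{lem}\label{lem:b}
The element $b$ has the following properties.
\begin{enumerate}
\item If $x\in X_J$ and $xbz\le w$, then the $X$-factor of $xbz$ is not in $W_J$.
\item If $bz\le y_0$, then $g=x(J)b$ is a reduced product $x'y'$ with $x'z\in X$ and $y'\in W_{J_z}$. This $g$ has support $J$, and inverts every positive root which is supported in $J$ but not in $K$.
\item If $bz\not\le y_0$, then $z$ has only one right descent, and $b$ has no right descent in $J_z$. If moreover $b=e$, then no element of $[e,w]\cap W_Jz$ has its $X$-factor in $W_J$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise $xbz=x_1\cdot b_1z$ with $x_1\in X_J$ and $b_1z\in Y$. By Lemma \ref{lem:prefix} we have $b_1\in Y_J$. Then $xb=x_1b_1$ forces $b_1=b$, contradicting $bz\notin Y$.

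(2) Here $gz\le w$, so (1) and Lemma \ref{lem:coset} apply. The element $g$ has $x(J)$ as a prefix, and lies in $w_0(J)W_K$ by Lemma \ref{lem:full}.

(3) Let $t$ be a right descent of $bz$. By Proposition \ref{prop:deodhar}, either $zt\in{}^JW$ and $zt<z$, or $bzt=b'z$ for a proper prefix $b'$ of $b$. In the first case $bzt\in Y$ by (\ref{eq:free}). In the second $bzt\in Y$ by Lemma \ref{lem:prefix} and the choice of $b$. So $bz$ has only one right descent, by Proposition \ref{prop:bruhat}(3). The right descents of $z$, and those of $b$ in $J_z$, give distinct right descents of $bz$, which proves the first assertion. Finally, an element of $W_Jz$ with $X$-factor in $W_J$ has its $Y$-factor in $W_Jz$, and this would give $z\le y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
We reach a contradiction in each of the three cases.

\medskip
\emph{Case (i): $r$ is not a leaf.} We claim that $\xi=e_2+\dots+e_r+f$, where $f=e_{n+1}$ in type $A$, and $f=-e_k$ with $k>r$ in types $B$ and $D$.

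In type $A$, all roots $e_i-e_j$ with $i\le r<j$ are forbidden except $e_1-e_{n+1}$, and the claim follows from (\ref{eq:xi}). Put $k=n$ in this type.

In types $B$ and $D$, for $i\le r<j$, the root $e_i-e_j$ is forbidden, and so is $e_i+e_j$ if $i\ge2$. The vector $\xi$ has $r$ nonzero entries, each $\pm1$. As $\xi\ne\omega$, (\ref{eq:xi}) forces $\xi_k\ne0$ for some $k>r$. It then gives $\xi_2=\dots=\xi_r=1$, so that $\xi_1=0$ and $\xi_k=-1$. In type $D$ we have $k\ne n$, because $e_1+e_n$ is forbidden.

In all types $(\xi,\alpha_1)<0$ and $(\xi,\alpha_k)<0$, so $z$ has two right descents. By Lemma \ref{lem:b}(3) we have $bz\le y_0$. Let $g=x'y'$ be as in Lemma \ref{lem:b}(2).

Since $z\in{}^JW$, the element $z^{-1}$ sends $e_1,\dots,e_r$ to $e_2,\dots,e_r,f$ in order. So $z^{-1}\alpha_{r-1}=e_r-f$ is not simple, and $y'$ does not involve $r-1$. Hence $x'$ does, and it inverts $e_i-e_r$ for some $i<r$. But then $x'z\in X$ inverts the forbidden root $e_{i+1}-f$.

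\medskip
\emph{Case (ii): type $D$, $r=n$.} The forbidden roots are $e_1+e_n$ and the $e_i+e_j$ with $2\le i<j$. So $\xi=\omega-2e_1-2e_k$ with $2\le k\le n-1$, and $z^{-1}$ sends $e_1,\dots,e_n$ to
\[
e_2,\dots,e_{k-1},\,e_{k+1},\dots,e_n,\,-e_k,\,-e_1
\]
in order. In particular $n-2\in J_z$ only if $k=n-1$, and in that case $n-3,n-1\notin J_z$. View $W_J$ as $S_n$. Applying $z^{-1}$ to $e_{n-2}-e_n$, or to $e_i-e_{n-1}$ with $i\le n-2$, gives a forbidden root. So if $x'\in W_J$ and $x'z\in X$, then
\begin{equation}\label{eq:spin}
x'(i)<x'(n-1)\text{ for all }i\le n-2,\qquad x'(n-2)<x'(n).
\end{equation}

Suppose that $bz\le y_0$, and let $g=x'y'$ be as in Lemma \ref{lem:b}(2). For $j\in J\setminus\{k-1\}$, the element $z$ inverts $e_1-e_{j+1}$. So $\pa1j$ is an $X$-set and cannot be a component of $K$. Hence some $t\in\{1,k\}$ is not in $K$, and $g$ sends $1,\dots,t$ to the $t$ largest values.
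\begin{itemize}
\item If $k\le n-2$, then $y'$ preserves $\{1,\dots,n-2\}$, so $x'(i)=n$ for some $i\le n-2$.
\item If $k=n-1$ and $t=1$, then $y'$ preserves $\{1,\dots,n-3\}$, with the same conclusion.
\item If $k=t=n-1$, then $y'$ fixes $n$, so $x'(n)=1$.
\end{itemize}
Each of these contradicts (\ref{eq:spin}).

Suppose that $bz\not\le y_0$. If $k>2$, then $1$ and $k$ are both right descents of $z$. So $k=2$ and $J_z=J\setminus\{n-2\}$. Let $u=b$ if $b\ne e$, and $u=s_{n-2}$ if $b=e$. By Lemma \ref{lem:b}(3), the only right descent of $u$ is $n-2$.

We check that $s_{n-2}z\le w$. The $X$-factor of $\pi(n,2)$ has proper support, so it omits $n$ and is trivial. Thus $\pi(n,2)\in Y$, and $z\,\pi(n,2)$ is a reduced product lying in $[e,w]$. The root $e_2+e_n$ is inverted by $\pi(n,2)^{-1}$ and is sent by $z$ to $\alpha_{n-2}$. So $n-2$ is a left descent of $z\,\pi(n,2)$, and $s_{n-2}z\le z\,\pi(n,2)$.

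Hence $uz\le w$ in both cases, and by Lemma \ref{lem:b}(1) or (3) its $X$-factor is not in $W_J$. Lemma \ref{lem:coset} then gives $uz\in X$, which contradicts (\ref{eq:spin}).

\medskip
\emph{Case (iii): type $B$ or $D$, $r=1$.} The roots $e_1-e_j$ are forbidden, and so is $e_1+e_n$ in type $D$. Hence $\xi=-e_k$ with $k\ge2$, and $k<n$ in type $D$. This means that $z=z_k$, where
\[
z_k=c_{1,n}\,s_{n-1}s_{n-2}\cdots s_k\ \text{ in type }B,\qquad
z_k=c_{1,n}\,s_{n-2}s_{n-3}\cdots s_k\ \text{ in type }D.
\]
The decreasing product is empty for the largest value of $k$. We have $ze_j=e_{j+1}$ for $j<k$ and $ze_k=-e_1$. For $j>k$ we have $ze_j=e_j$, except that $ze_n=-e_n$ in type $D$. It follows that $J_z=J\setminus\{k\}$, except that $J_z=J\setminus\{n-1,n\}$ in type $D$ with $k=n-1$. In all cases $W_{J_z}$ permutes $e_2,\dots,e_k$.

For $2\le i\le k$, the set $\{i,\dots,n\}$ is the support of a suffix of $z$. It is therefore not a union of components of $K$. So we may fix a vertex $t\ge k$ with $t\notin K$.

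Suppose that $bz\le y_0$, and let $g=x'y'$ be as in Lemma \ref{lem:b}(2). Then
\[
x'ze_1=x'e_2=ge_i\quad\text{for some }2\le i\le k.
\]
In type $B$ the root $e_i$ involves $t$, so $x'z\in X$ inverts $e_1$. But $c_{1,n}^{-1}$ also inverts $e_1$, and $c_{1,n}$ is a prefix of an element of $Y$ by (\ref{eq:free}) or (\ref{eq:cox}). This contradicts length-additivity.

In type $D$ both roots $e_1\pm e_n$ are forbidden, so $ge_i=x'ze_1=e_m$ with $m<n$. Choose $j\neq i$ with $ge_j=\pm e_n$. If $t=n-1$ and $j=n$, let $\beta=e_i-e_n$, and otherwise let $\beta=e_i+e_j$. Then $\beta$ is a positive root supported in $J$ and involving $t$. Yet $g\beta=e_m\pm e_n$ is positive, a contradiction.

Suppose from now on that $bz\not\le y_0$. In type $D$ we have $k\ne n-1$, since $z_{n-1}$ has two right descents. In type $B$ we have $k\ne n$: otherwise $K\subseteq J_z$ by (\ref{eq:cox}), so $b=e$ and $bz\le y_0$. Thus $J_z=J\setminus\{k\}$ and $ze_{k+1}=e_{k+1}$. Also $c_{1,k}\in Y$ by (\ref{eq:free}), so $\pa1k$ is a $Y$-set.

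It suffices to find $u\in W_J$ and $2\le i\le k$ such that:
\begin{itemize}
\item[(a)] $k$ is the only right descent of $u$, and $u$ inverts $e_i-e_{k+1}$;
\item[(b)] $\pa{i-1}k$ is a $Y$-set;
\item[(c)] $uz\le w$, and its $X$-factor is not in $W_J$.
\end{itemize}
Indeed, Lemma \ref{lem:coset} then gives $uz\in X$. This element inverts $e_{i-1}-e_{k+1}$, so the proper set $\pa{i-1}k$ is shared.

If $b=e$, take $u=c_{2,k}$ and $i=2$. Conditions (a) and (b) are clear. We have $uz\le c_{2,k}z_{k-1}=z\,c_{1,k}\le w$, so (c) follows from Lemma \ref{lem:b}(3).

Now let $b\ne e$, so that $k$ is its only right descent. In type $D$ we may assume $t\ne n-1$, by applying the diagram automorphism. The support of $b$ is connected, contains $k$ and omits $t$, so it is $\pa pm$ with $2\le p\le k\le m<n$. Thus $b$ is a permutation which fixes $1,\dots,p-1$, increases on $\{1,\dots,k\}$ and on $\{k+1,\dots,n\}$, and has $b(k+1)=p$.

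Since $z$ inverts $e_k-e_{m+1}$, the set $\pa km$ is an $X$-set. So the pivots of the $Y$-set $\pa pm$ are less than $k$, and $\pa pk$ is a $Y$-set by Lemma \ref{lem:pivots}. Let $i$ be the largest integer with $2\le i\le p$ for which (b) holds, and put
\[
x=c_{i,p-1},\qquad u=xb.
\]
Then $u$ increases on $\{1,\dots,k\}$ and on $\{k+1,\dots,n\}$, and $u(k+1)=i$. This gives (a).

If the $Y$-factor of $x$ were $c_{j,p-1}$ with $i\le j<p$, then $\pa jk$ would be a $Y$-set, against the choice of $i$. So $x\in X_J$. By Lemma \ref{lem:b}(1), it only remains to show that $uz\le w$.

Let $s$ be a left descent of $b$, and write $sb=x_1b_1$ with $x_1\in X_K$ and $b_1\in Y_K$. Then $b_1z\in Y$ by the choice of $b$. By Lemmas \ref{lem:structure}(1) and \ref{lem:full}, we have $x(J)=v\,x(K)$, where $v$ is the maximum of $W_J\cap W^K$. In particular $\pi(j,t)\le v$ for all $j\in J$. If $s=s_p$, then $xs\le\pi(i,t)\le v$. Otherwise $s$ is not adjacent to $\Supp x$, and $xs\le v$ by Proposition \ref{prop:bruhat}(4). Hence $xsx_1\le x(J)\le x_0$, and
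\[
uz=(xsx_1)(b_1z)\le x_0y_0=w.
\]
This proves (c) and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} S.~Billey and A.~Postnikov, \emph{Smoothness of Schubert varieties via patterns in root subsystems}, Adv. in Appl. Math. \textbf{34} (2005).

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BW} A.~Bj\"orner and M.~Wachs, \emph{Generalized quotients in Coxeter groups}, Trans. Amer. Math. Soc. \textbf{308} (1988).

\bibitem{GG1} C.~Gaetz and Y.~Gao, \emph{Separable elements in Weyl groups}, Adv. in Appl. Math. \textbf{113} (2020), arXiv:1905.09331.

\bibitem{GG2} C.~Gaetz and Y.~Gao, \emph{Separable elements and splittings of Weyl groups}, Adv. Math. \textbf{374} (2020), arXiv:1911.11172.

\bibitem{GG3} C.~Gaetz and Y.~Gao, \emph{Separable elements and Bruhat orders}, arXiv:2610.22857 (2026).

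\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{vdH} A.~van den Hombergh, \emph{About the automorphisms of the Bruhat-ordering in a Coxeter group}, Indag. Math. \textbf{36} (1974).

\bibitem{LY} M.~Liu and H.~Yu, \emph{Separable elements and splittings in Weyl groups of type $B$}, preprint (2023).

\bibitem{RS} E.~Richmond and W.~Slofstra, \emph{Billey--Postnikov decompositions and the fibre bundle structure of Schubert varieties}, Math. Ann. \textbf{366} (2016), arXiv:1408.0084.

\bibitem{Wei} F.~Wei, \emph{Product decompositions of the symmetric group induced by separable permutations}, European J. Combin. \textbf{33} (2012).

\end{thebibliography}

\end{document}
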